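# Isomonodromic deformations across the strata of the coalescence locus, for any Poincaré rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deformations of rational differential systems whose exponential factors may be repeated and may coalesce further in the parameter domain. The number of poles, the Poincaré ranks and the resonances are arbitrary. We prove that a formal solution which is holomorphic at a coalescence point always has canonical sums there, and that the Stokes multipliers of the degenerating pairs vanish. From this we obtain necessary and sufficient conditions for strong isomonodromy, and a criterion for a given system to admit an isomonodromic unfolding. In Poincaré rank 1, this removes the non-resonance assumption from a theorem of Guzzetti. In higher rank, it extends the theorem of Cotti, Dubrovin and Guzzetti, and reveals an obstruction to unfolding which is absent in rank 1.

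**Notation.** $\mathbb D\subset\mathbb C^m$ is an open polydisc with coordinates $t$, and $\mathcal O=\mathcal O(\mathbb D)$. Matrices are partitioned into blocks $X_{[a,b]}$ of size $p_a\times p_b$, with $p_1+\dots+p_s=n$. A prime is the derivative in the local variable $x$, and $d_t$ is the differential in $t$. The gauge transform of a matrix 1-form is $\omega^g:=g^{-1}\omega g-g^{-1}dg$. Orders of 1-forms at $x=\infty$ refer to the basis $dx/x,dt_1,\dots,dt_m$.

## 1. Introduction

A deformation of a differential system is *strongly isomonodromic* when its monodromy exponents, Stokes matrices and connection matrices are all constant. Jimbo, Miwa and Ueno [JMU] characterized such deformations for generic systems. Two complementary extensions are known for
$$\frac{dY}{dz}=\Big(\Lambda+\frac{A(\lambda)}{z}\Big)Y,\qquad \Lambda=\lambda_1I_{p_1}\oplus\dots\oplus\lambda_sI_{p_s}.\tag{1.1}$$

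Guzzetti [G1] allows any multiplicities $p_a$, in a small polydisc where the $\lambda_a$ remain distinct. His Theorem 6.1 characterizes strong isomonodromy by a Pfaffian system. His Theorem 6.2 shows that the non-linear deformation equations are sufficient, provided that no block $A_{[a,a]}$ has eigenvalues differing by a non-zero integer.

Cotti, Dubrovin and Guzzetti [CDG] take all $p_a=1$ and let the $\lambda_a$ merge. If $A_{ab}=O(\lambda_a-\lambda_b)$, the canonical solutions extend across the coalescence locus, and the Stokes entries of the merging pairs vanish. Proofs of this vanishing by Laplace transform are in [G2, S3]. Sabbah [S2] classified the integrable connections of rank 1 which are formally decomposed across the locus, with blocks of any size. He also constructed their unfoldings, for which Cotti [C] gave an analytic proof.

These results are all for Poincaré rank 1. In higher rank, the deformation theories of [BM, Bo2] keep the type of the singularity fixed. So do the results on formal solutions with parameters in [BV, Sch]. Teyssier [T] proved in full generality that a formally marked integrable connection is determined by its restriction to a curve through a coalescence point. His theorem does not say which restrictions occur.

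In this paper we consider
$$\frac{\partial Y}{\partial z}=\mathfrak A(z,t)Y,\qquad t\in\mathbb D,\tag{1.2}$$
where $\mathfrak A$ is rational in $z$ and holomorphic in $t$, with poles at $\infty$ and at pairwise distinct points $z_i(t)$. The exponential factors $e^{q_a}$ at a pole depend holomorphically on $t$. A pair $(a,b)$ is *degenerate* at $t^0$ if the degree of $q_a-q_b$ drops there. In rank 1 this means $q_a=q_b$ at $t^0$. In higher rank it need not, as $q_a-q_b=tz^2+z$ shows.

### Results

Theorem 3.1 is the analytic basis of the paper, and it does not assume isomonodromy. If a formal solution is holomorphic at $t^0$, then there are unique canonical solutions, holomorphic in a full neighbourhood of $t^0$, with uniform asymptotics. Their Stokes factors vanish at all degenerate pairs. In rank 1, a conclusion of this kind is obtained in [CDG, §14] under a further hypothesis on the continuation of the actual solutions.

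The main result is Theorem 4.1. It characterizes strong isomonodromy of (1.2) on the whole of $\mathbb D$, coalescence locus included. The exponents are called *transversal* if the leading coefficient of each $q_a-q_b$ vanishes only to first order. This holds, for example, when the coefficients of the $q_a$ are the deformation parameters. For transversal exponents the theorem gives the following.

> A strongly isomonodromic deformation, given on a small open set, remains strongly isomonodromic on all of $\mathbb D$ if and only if the coefficients of its Pfaffian system extend holomorphically to $\mathbb D$.

At a pole of rank $r$, Corollary 4.1 turns this into holomorphy of the first $r$ coefficients of the formal solution. For $r=1$ these are the vanishing conditions of [CDG].

Theorem 5.1 says that a system given at $t^0$ has a strongly isomonodromic unfolding with prescribed exponents if and only if its Stokes factors vanish at the degenerate pairs.

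Theorem 6.1 returns to (1.1). The deformation equations are necessary and sufficient on any polydisc, with no condition on resonances. Holomorphic reducibility to Jordan form and the flatness condition on the block-diagonal terms, which are assumed in [G1], are also removed from the hypotheses.

### Some further remarks

The main step in Theorem 3.1 is to carry Gevrey estimates across the coalescence locus by the maximum principle, one level at a time. The other tools are adapted from known ones.

- Exponentially small errors are removed as in Ramis and Sibuya [RS].
- Stokes factors are normalized as in [BJL, MR, LR].
- The use of the $t$-equations to prove holomorphy of formal solutions goes back to [CDG, Proposition 19.3].
- That resonances are harmless for an integrable connection is familiar from [YT, S2].

We do not describe deformations whose formal solutions are singular along the coalescence locus.

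## 2. Preliminaries

The local form of the systems we consider is
$$xY'=\big(xQ'(x,t)+R(x,t)\big)Y,\qquad Q=q_1I_{p_1}\oplus\dots\oplus q_sI_{p_s}.\tag{2.1}$$
Here $R$ is holomorphic near $\{x=\infty\}\times\mathbb D$, and the $q_a\in x\,\mathcal O[x]$ are pairwise distinct. Put $r=\max(1,\deg_xQ)$. For $a\ne b$ write
$$q_a-q_b=c_{ab}(t)\,x^{k_{ab}}+\text{lower powers},\qquad c_{ab}\not\equiv0 .$$
We call $k_{ab}$ the **level** of the pair. The pair is **degenerate** at $t^0$ if $c_{ab}(t^0)=0$. The **coalescence locus** $\Delta$ is the zero set of $\prod c_{ab}$. We say that $Q$ is **transversal** if each set $\{c_{ab}=0,\ dc_{ab}=0\}$ has codimension at least 2, or is empty.

A **formal solution** on a polydisc $U$ is an expression $Y_F=\widehat F\,\Phi\,e^{Q}$ with the following properties. The series $\widehat F$ belongs to $GL_n(\mathcal O(U)[[1/x]])$. The matrix $\Phi$ is a block-diagonal holomorphic fundamental solution of $x\Phi'=B\Phi$, where $B$ is block diagonal with entries in $\mathcal O(U)[1/x]$. Finally,
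$$x\widehat F'=(xQ'+R)\widehat F-\widehat F(xQ'+B).\tag{2.2}$$
This equation gives $[xQ',\widehat F]=O(1)$, so that
$$\widehat F_{[a,b]}=O(x^{-k_{ab}}),\qquad a\neq b.\tag{2.3}$$
In particular the constant term of $\widehat F$ is block diagonal. The matrices $\Phi^{\pm1}$ grow at most polynomially in sectors, locally uniformly in $t$.

The formal solution has **constant exponents** if $\Phi=x^Dx^L$, with $D,L$ constant and block diagonal, and $D$ diagonal with integer entries. Then $B=D+x^DLx^{-D}$ is independent of $t$. We recall the classical Levelt form [Ba, Ch. 2].

**(L)** A system $xW'=\widehat B(x)W$ with entries in $\mathbb C[[1/x]]$ has a solution $\widehat Hx^Dx^L$, where $\widehat H$ is an invertible series in $1/x$ and $D+x^DLx^{-D}$ is a polynomial in $1/x$ with constant term in Jordan form.

We call (2.1) **formally split** on $\mathbb D$ if (2.2) holds for some $\widehat F\in GL_n(\mathcal O[[1/x]])$ and some block-diagonal *series* $B$ with entries in $\mathcal O[[1/x]]$. In this case formal solutions exist near every point. Indeed, $j+\operatorname{ad}B(\infty,t)$ is invertible for large $j$, locally uniformly in $t$, so the tail of $B$ can be removed by a formal gauge. Away from $\Delta$ a formal splitting always exists, so the condition only excludes poles on $\Delta$.

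We will also use the following remark, which follows by comparing leading terms.

**(O)** If a formal Laurent series $X$ satisfies $xX'=x(q_a-q_b)'X+B_1X-XB_2$, with $a\ne b$ and $B_1,B_2=O(1)$, then $X=0$.

### Gevrey asymptotics

A series $\sum f_j(t)x^{-j}$ is **$k$-Gevrey** on $U$ if $\sup_U\|f_j\|\le CK^jj!^{1/k}$. A holomorphic function $f$ on $S\times U$, with $S$ a sector at infinity, has this series as **$k$-Gevrey expansion** if
$$\Big\|f-\sum_{j<N}f_jx^{-j}\Big\|\le CK^NN!^{1/k}|x|^{-N}\qquad\text{for all }N.$$
Such an expansion is also $k'$-Gevrey for $k'<k$. A function is **flat** if it is uniformly $O(x^{-N})$ for all $N$.

The following facts hold for functions with values in a Banach space, hence uniformly in $t$ [Ba, Ch. 4]. The sector may have to be reduced.

- **(G1)** On a narrow sector, every series with bounded holomorphic coefficients is the asymptotic expansion of a holomorphic function. If the series is $k$-Gevrey, the expansion can be taken $k$-Gevrey.
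- **(G2)** $k$-Gevrey expansions can be added, multiplied and differentiated.
- **(G3)** A function with zero $k$-Gevrey expansion is $O(e^{-\kappa|x|^k})$ for some $\kappa>0$.

## 3. Canonical solutions at a coalescence point

Fix $t^0\in\mathbb D$ and a formal solution $Y_F$ near $t^0$. Actual solutions are germs in $t$ at $t^0$, with $x$ in the universal covering of a punctured neighbourhood of $\infty$. A solution $Y=F\Phi e^Q$ is **sectorial at $\theta\in\mathbb R$** if $F\sim\widehat F$ as $x\to\infty$, uniformly for $\arg x$ near $\theta$ and $t$ in a full neighbourhood of $t^0$.

Define
$$a\prec_\theta b\quad\Longleftrightarrow\quad\Re\big(c_{ab}(t^0)e^{ik_{ab}\theta}\big)<0 .$$
Degenerate pairs are never comparable. If $a\prec_\theta b\prec_\theta c$, then
$$a\prec_\theta c\quad\text{and}\quad k_{ac}=\max(k_{ab},k_{bc}).\tag{3.1}$$
Indeed, if the two levels differ the higher leading term survives, and if they agree the two leading terms cannot cancel. Hence the matrices $I+X$, where $X_{[a,b]}=0$ unless $a\prec_\theta b$, form a unipotent group $\mathcal U_\theta$.

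A direction $\theta$ is **singular** for $(a,b)$ if $c_{ab}(t^0)e^{ik_{ab}\theta}$ is real and negative. These pairs also form a transitive relation, and define a subgroup $\mathrm{Sto}_\theta\subset\mathcal U_\theta$. Let $\theta_\nu$, $\nu\in\mathbb Z$, be the singular directions in increasing order. If there are none, put $\theta_\nu=2\pi\nu$.

**Theorem 3.1.** *Let (2.1) have a formal solution in a neighbourhood of $t^0$.*

***Part I.** For every $\theta$ there is a solution which is sectorial at $\theta$.*

***Part II.** There is a unique sequence of solutions $Y_\nu$ such that $Y_\nu$ is sectorial at every point of $[\theta_\nu,\theta_{\nu+1}]$ and*
$$Y_\nu=Y_{\nu-1}\,\mathbb S_\nu(t),\qquad \mathbb S_\nu(t)\in\mathrm{Sto}_{\theta_\nu}.$$
*Moreover, $Y_\nu$ is sectorial on $[\theta-\frac{\pi}{2r},\theta+\frac{\pi}{2r}]$ for every $\theta\in(\theta_\nu,\theta_{\nu+1})$.*

***Part III.** Freeze the system and the formal solution at a point $t^1$ close to $t^0$, possibly $t^1=t^0$. Every Stokes factor of the frozen system has zero block $[a,b]$ whenever $(a,b)$ is degenerate at $t^0$. The non-trivial factors lie in directions close to the $\theta_\nu$, and the ordered product of those close to $\theta_\nu$ is $\mathbb S_\nu(t^1)$.*

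We call the $Y_\nu$ the **canonical solutions** at $t^0$, and the $\mathbb S_\nu$ their **Stokes factors**. For a frozen system these words refer to Part II without parameters, after grouping the $q_a$ which have become equal. They are then the classical objects of [LR].

Let $\Phi(xe^{2\pi i})=\Phi(x)M$, and let $\mu$ be the number of $\theta_\nu$ in a period. Uniqueness gives
$$Y_{\nu+\mu}(xe^{2\pi i})=Y_\nu(x)M,\qquad \mathbb S_{\nu+\mu}=M^{-1}\mathbb S_\nu M.\tag{3.2}$$
So a single neighbourhood of $t^0$ serves for all $\nu$.

### 3.1 Proof of Part I

We need the following lemma, proved in the Appendix. It assumes nothing about the eigenvalues of $\mathcal M_0$.

**Lemma 3.1.** *Let $\mathcal M$ and $g$ be holomorphic on $S\times U$, where $S$ is a sector around $\theta$ and $U$ is a neighbourhood of $t^0$. Suppose that $\mathcal M\to\mathcal M_0(t)$ and $g=O(e^{-\kappa|x|^k})$ uniformly, with $k\geq1$. Then, after reducing $S$ and $U$, the equation $x^{1-k}y'=\mathcal My+g$ has a flat holomorphic solution.*

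We prove a more general statement by induction on the number $s$ of blocks. Throughout, $S$ and $U$ may be reduced.

> **Claim.** Let $R$ be holomorphic on $S\times U$, with a $k$-Gevrey expansion $\widehat R$, where $k\ge1$ and $k\geq k_{ab}$ for all pairs. Let $\widehat F\in GL_n(\mathcal O(U)[[1/x]])$ satisfy (2.2) with $\widehat R$ in place of $R$. Then (2.2) has an actual solution $F\sim\widehat F$.

A convergent $R$ satisfies the hypothesis for every $k$, so the Claim implies Part I.

Let $s=1$. The equation is $xF'=\mathcal MF$, where $\mathcal MF:=RF-FB$ is a bounded operator. By (G1) choose $\widetilde F\sim\widehat F$. Then $g=x\widetilde F'-\mathcal M\widetilde F$ is flat. Consider
$$y(x)=-\int_x^\infty(\mathcal My+g)\,\frac{du}{u},$$
with integration along the ray through $x$. For every $N>\sup\|\mathcal M\|$, the right side is a contraction in the norm $\sup|x|^N\|y\|$. By uniqueness the fixed point does not depend on $N$, so it is flat. Take $F=\widetilde F-y$.

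Let $s>1$. We may take $k=\max k_{ab}$. Subtracting $q_1I$ from $Q$ does not change (2.2), so we may assume
$$x^{1-k}Q'=M_0+M_1x^{-1}+\dots+M_{k-1}x^{1-k}.$$
Put $a$ and $b$ in the same **cluster** if $a=b$ or $k_{ab}<k$. There are at least two clusters. Write $X^\flat$ for the cluster-diagonal part of a matrix $X$.

**Step 1. Formal separation of the clusters.** By (2.3), $\widehat F^\flat$ is invertible. Put
$$\widehat T:=\widehat F(\widehat F^\flat)^{-1}=I+\sum_{j\ge1}X_jx^{-j}.$$
The $X_j$ are holomorphic on $U$, and $X_j^\flat=0$. Define the cluster-diagonal series $\widehat R_1$ by
$$x(\widehat F^\flat)'=(xQ'+\widehat R_1)\widehat F^\flat-\widehat F^\flat(xQ'+B).\tag{3.3}$$
Then (2.2) becomes
$$x\widehat T'=[xQ',\widehat T]+\widehat R\widehat T-\widehat T\widehat R_1.\tag{3.4}$$
The cluster-diagonal part of (3.4) gives $\widehat R_1=(\widehat R\widehat T)^\flat$.

**Step 2. Gevrey bounds away from $\Delta$.** Put $X_j=0$ for $j\le0$. The coefficient of $x^{k-j}$ in (3.4) is
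$$[M_0,X_j]=-(j-k)X_{j-k}-\sum_{i=1}^{k-1}[M_i,X_{j-i}]-\big(\widehat R\widehat T-\widehat T(\widehat R\widehat T)^\flat\big)_{j-k},$$
where $(\cdot)_l$ is the coefficient of $x^{-l}$.

Let $\Gamma\subset U\setminus\Delta$ be compact. On matrices with $X^\flat=0$, the operator $\operatorname{ad}M_0$ has eigenvalues $kc_{ab}$ with $k_{ab}=k$. So its inverse is bounded on $\Gamma$. Set
$$\xi(w)=\sum_j\frac{\sup_\Gamma\|X_j\|}{j!^{1/k}}w^j,\qquad \rho(w)=\sum_j\frac{\sup_\Gamma\|(\widehat R)_j\|}{j!^{1/k}}w^j .$$
The series $\rho$ converges. We have $(j-k)\,(j-k)!^{1/k}\le j!^{1/k}$ for $j\ge k$, and $i!\,l!\le(i+l)!$. Hence, coefficient by coefficient,
$$\xi\ \le\ K\big((w+\dots+w^k)\,\xi+w^k\rho(w)(1+\xi)^2\big)$$
for some constant $K$.

The coefficient of $w^j$ on the right involves only lower coefficients of $\xi$. So $\xi$ is majorized by the solution of the corresponding equality, which converges by the implicit function theorem. Thus $\widehat T$ is $k$-Gevrey on $\Gamma$.

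**Step 3. Gevrey bounds across $\Delta$.** Choose a small vector $v$ such that the disc $\{t^0+\zeta v:|\zeta|\le1\}$ lies in $U$ and its boundary avoids $\Delta$. This is possible because $\Delta$ is a proper analytic subset. For a small neighbourhood $U'$ of $t^0$, the compact set
$$\Gamma=\{t+\zeta v:\ t\in\overline{U'},\ |\zeta|=1\}$$
avoids $\Delta$, and the corresponding discs lie in $U$. The $X_j$ are holomorphic on $U$, so the maximum principle gives
$$\sup_{U'}\|X_j\|\le\sup_\Gamma\|X_j\|.$$
Therefore $\widehat T$ and $\widehat R_1$ are $k$-Gevrey on $U'$.

**Step 4. Actual separation of the clusters.** By (G1), choose $\widetilde T$ and a cluster-diagonal $R_1$ with $k$-Gevrey expansions $\widehat T$ and $\widehat R_1$. Put
$$\mathcal My:=x^{-k}\big([xQ',y]+Ry-yR_1\big),\qquad g:=x^{1-k}\widetilde T'-\mathcal M\widetilde T.$$
By (3.4), (G2) and (G3), $g=O(e^{-\kappa|x|^k})$. Let $y$ be given by Lemma 3.1. Then $T=\widetilde T-y$ satisfies $T\sim\widehat T$ and
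$$xT'=(xQ'+R)T-T(xQ'+R_1).$$

Equation (3.3) splits along the clusters, and each part satisfies the hypotheses of the Claim with fewer blocks. By induction it has an actual solution $F_1\sim\widehat F^\flat$, with $R_1$ in place of $\widehat R_1$. Then $F=TF_1$ proves the Claim. $\square$

### 3.2 Proof of Parts II and III

**Lemma 3.2.** *Let $X(t)$ be holomorphic near $t^0$. The matrix $\Phi e^QXe^{-Q}\Phi^{-1}$ is flat near $(\theta,t^0)$ if and only if $X_{[a,b]}\equiv0$ for all $(a,b)$ which do not satisfy $a\prec_\theta b$.*

*Proof.* Since $\Phi^{\pm1}$ have polynomial growth, the condition is that each $e^{q_a-q_b}X_{[a,b]}$ is flat. This holds if $a\prec_\theta b$. For $a=b$ it forces $X_{[a,a]}=0$.

In the remaining cases, $\Re(c_{ab}(t)e^{ik_{ab}\phi})$ is positive at points $(\phi,t)$ arbitrarily close to $(\theta,t^0)$. For a degenerate pair this follows from the open mapping theorem. Flatness then forces $X_{[a,b]}=0$ on an open set of $t$, hence identically. $\square$

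By Part I and Lemma 3.2, the solutions sectorial at $\theta$ form one orbit of $\mathcal U_\theta(\mathcal O_{t^0})$, where $\mathcal O_{t^0}$ is the ring of germs at $t^0$. Part II is now a case of the next lemma, proved in the Appendix.

**Lemma 3.3.** *Let $\mathcal K$ be $\mathbb C$ or $\mathcal O_{t^0}$, and let $GL_n(\mathcal K)$ act simply transitively on the right on a set $\mathcal Y$. For each $\theta$, let $\mathcal Y_\theta\subset\mathcal Y$ be an orbit of $\mathcal U_\theta(\mathcal K)$. Suppose that each element of $\mathcal Y_\theta$ lies in $\mathcal Y_\phi$ for all $\phi$ near $\theta$.*

*Then there is a unique sequence $Y_\nu$ with $Y_\nu\in\mathcal Y_\theta$ for $\theta\in[\theta_\nu,\theta_{\nu+1}]$ and $Y_\nu\in Y_{\nu-1}\mathrm{Sto}_{\theta_\nu}(\mathcal K)$. Moreover, $Y_\nu\in\mathcal Y_\phi$ if $|\phi-\theta|\le\frac\pi{2r}$ for some $\theta\in(\theta_\nu,\theta_{\nu+1})$.*

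For Part III we use an elementary factorization.

**(F)** Let a strict partial order $P$ on $\{1,\dots,s\}$ be partitioned into sets of pairs $P_1,\dots,P_l$. Every matrix $I+X$ with $X$ supported on $P$ is uniquely a product $(I+X_1)\cdots(I+X_l)$ with $X_i$ supported on $P_i$.

Indeed, the block $[a,b]$ of the product is the corresponding block of one $X_i$, plus products of blocks along longer chains from $a$ to $b$. One solves by induction on the length of the longest chain.

Let $t^1$ be close to $t^0$. Each pair for which $\theta_\nu$ is singular has, at $t^1$, a singular direction close to $\theta_\nu$. Partition these pairs according to that direction, and factor $\mathbb S_\nu(t^1)$ by (F) in increasing order of direction.

All factors lie in $\mathrm{Sto}_{\theta_\nu}$. Hence $Y_{\nu-1}(x,t^1)$ times any partial product is sectorial in a fixed neighbourhood of $\theta_\nu$. Assign the factor $I$ to every other singular direction of the frozen system. The resulting sequence has the properties in Part II for the frozen system, so it is the canonical one. This proves Part III. $\square$

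## 4. Strong isomonodromy deformations

We now turn to (1.2). At each pole we use a variable $x$ with $x^h=z$ or $x^h=(z-z_i(t))^{-1}$, for some integer $h\ge1$.

**Assumption 1.** *At each pole there is a matrix $G(x,t)$ such that the gauge $Y=G\widetilde Y$ brings (1.2) to the form (2.1). Here $G^{\pm1}$ are holomorphic near $\{x=\infty\}\times\mathbb D$, except for a pole along $x=\infty$.*

We call $G$ a **frame**. It is **regular** if $h=1$ and $G^{\pm1}$ have no pole. A Fuchsian singularity has the regular frame $G=I$, with $Q=0$. The system (1.1) has the regular frame $G=I$ at infinity. For a single system a frame always exists, by truncating the Hukuhara–Turrittin formal solution. In particular, ramified singularities and non-diagonalizable leading terms are allowed.

The formal and canonical solutions of (1.2) are $GY_F$ and $GY_\nu$.

**Definition 4.1.** The system (1.2) is **strongly isomonodromic** on $\mathbb D$ if at each pole there is a formal solution on $\mathbb D$ with constant exponents such that the following holds. For every $t^0\in\mathbb D$, the Stokes factors, monodromy matrices and connection matrices of the canonical solutions at $t^0$ are constant near $t^0$.

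Equivalently, any two determinations of any two canonical solutions differ by a constant right factor.

**Definition 4.2.** Let $\omega=\mathfrak A\,dz+\sum_j\Omega_j\,dt_j$, with $\Omega_j$ rational in $z$, holomorphic in $t$, and with poles only at $\infty$ and the $z_i(t)$. We call $\omega$ **adapted** if at each pole, in the variables $(x,t)$,
$$\omega^G=dQ+O(1).$$
It is **integrable** if $d\omega=\omega\wedge\omega$.

**Theorem 4.1.**

***Part I.** Under Assumption 1, the system (1.2) is strongly isomonodromic on $\mathbb D$ if and only if*

*(a) there is an integrable adapted form $\omega$, and*

*(b) the system is formally split on $\mathbb D$ at every pole.*

*The canonical solutions then satisfy $dY=\omega Y$. At a pole where $Q$ is transversal, (b) follows from (a).*

***Part II.** Let $\mathfrak A$, the poles and the exponents $Q$ be holomorphic on $\mathbb D$, with every $Q$ transversal. Do not make Assumption 1 on $\mathbb D$. Suppose that on some polydisc $V\subset\mathbb D$ the system has regular frames and is strongly isomonodromic, with form $\omega$. Then the following are equivalent.*

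*(i) The coefficients of $\omega$ extend holomorphically to $\mathbb D$.*

*(ii) Regular frames exist on $\mathbb D$, the formal solutions given on $V$ extend holomorphically to $\mathbb D$, and with them the system is strongly isomonodromic on $\mathbb D$.*

By Part III of Theorem 3.1, the monodromy data near a coalescence point $t^0$ can then be computed from the single system at $t^0$, with the formal solutions evaluated there. The Stokes multipliers of the pairs degenerate at $t^0$ are zero. Section 7 shows that (b) cannot be omitted without transversality.

**Corollary 4.1.** *In the setting of Part II, suppose that the frames at the finite poles are defined on all of $\mathbb D$, as for Fuchsian poles. Let the formal solution at $z=\infty$ be*
$$\Big(I+\sum_{j\ge1}F_j(t)z^{-j}\Big)z^Dz^Le^Q,\qquad t\in V.$$
*Then (ii) holds if and only if $F_1,\dots,F_r$ extend holomorphically to $\mathbb D$.*

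### 4.1 Formal reduction

**Lemma 4.1.** *Let $\omega=dQ+R\,dx/x+\beta$ be integrable, where $\beta=O(1)$ contains only the $dt_j$. If (2.1) is formally split on $\mathbb D$, there is $\widehat F\in GL_n(\mathcal O[[1/x]])$ with*
$$\omega^{\widehat F}=dQ+B(x)\frac{dx}x,\qquad B=D+x^DLx^{-D},\tag{4.1}$$
*for some constant exponents $D,L$. A series with this property on a smaller polydisc extends to $\mathbb D$.*

*Proof.* Apply the splitting gauge. By (2.3), the form becomes $dQ+B_1dx/x+\beta_1$, with $B_1$ block diagonal and $\beta_1=O(1)$. Integrability gives
$$x\beta_1'-d_tB_1=[xQ'+B_1,\beta_1].$$
By (O), $\beta_1$ is block diagonal. So $\eta=B_1dx/x+\beta_1$ is block diagonal and integrable.

Fix $t^*\in\mathbb D$, and solve $d_tH=\beta_1H$ with $H(x,t^*)=I$. Modulo any power of $1/x$, this is a finite-dimensional integrable linear system on a polydisc. So there is a unique solution $H\in GL_n(\mathcal O[[1/x]])$, and it is block diagonal.

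The form $\eta^H$ is integrable and has no $dt$ part, so it does not depend on $t$. Applying (L) to each of its blocks gives (4.1).

Let $\widehat F^*$ satisfy (4.1) on a smaller polydisc, with exponents of its own. By (O), $\widehat F^{-1}\widehat F^*$ is block diagonal. The $dt$ part of (4.1) then shows that it is independent of $t$. So $\widehat F^*$ extends. $\square$

**Lemma 4.2.** *Let $Q$ be transversal, and let $\omega$ be an integrable form with coefficients in $\mathcal O((1/x))$. Suppose that $\omega^g=dQ+O(1)$ on a polydisc $V\subset\mathbb D$, for some $g\in GL_n(\mathcal O(V)[[1/x]])$. Then there is $\widehat F\in GL_n(\mathcal O[[1/x]])$ such that $\omega^{\widehat F}-dQ$ is block diagonal and $O(1)$.*

*Proof.* Subtract $dq_1\,I$ from $\omega$ and $q_1I$ from $Q$, and argue by induction on $s$. If $s=1$, then $\omega=O(1)$ on $V$, hence on $\mathbb D$.

Let $s>1$ and $k=\max k_{ab}$. Form the clusters as in Section 3.1. For a cluster $\alpha$, let $c_\alpha$ be the common coefficient of $x^k$ in its $q_a$, and put
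$$\varphi_\alpha=kc_\alpha\frac{dx}x+dc_\alpha.$$
By transversality, the set $Z$ where two of the $\varphi_\alpha$ coincide has codimension at least 2.

On $V$, hence on $\mathbb D$, we have $\omega=\sum_{l\ge0}\omega^{(l)}x^{k-l}$. On $V$ the leading term is $\omega^{(0)}=\sum\varphi_\alpha\Pi_\alpha$, with complementary projectors $\Pi_\alpha(t)$. Let $v$ be a constant linear combination of $x\partial_x$ and the $\partial_{t_j}$. Where the denominators do not vanish,
$$\Pi_\alpha=\prod_{\gamma\ne\alpha}\frac{\omega^{(0)}(v)-\varphi_\gamma(v)}{\varphi_\alpha(v)-\varphi_\gamma(v)}.$$
So $\Pi_\alpha$ is meromorphic on $\mathbb D$. At each point outside $Z$, some $v$ makes the denominators non-zero. Hence $\Pi_\alpha$ is holomorphic outside $Z$, and therefore on $\mathbb D$. Holomorphic vector bundles on a polydisc are trivial. So, after a gauge depending only on $t$, the $\Pi_\alpha$ are the coordinate projectors of the clusters.

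Suppose that $\omega^{(0)},\dots,\omega^{(l-1)}$ are cluster diagonal, with $l\geq 1$. For $\alpha\neq\gamma$, the coefficient of $x^{2k-l}$ in the block $(\alpha,\gamma)$ of $d\omega=\omega\wedge\omega$ gives
$$(\varphi_\alpha-\varphi_\gamma)\wedge\omega^{(l)}_{\alpha\gamma}=0.$$
Hence $\omega^{(l)}_{\alpha\gamma}=(\varphi_\alpha-\varphi_\gamma)W_{\alpha\gamma}$. The matrix $W_{\alpha\gamma}$ is holomorphic outside $Z$, and therefore on $\mathbb D$. Put $W_{\alpha\alpha}=0$. The gauge $I-Wx^{-l}$ makes $\omega^{(l)}$ cluster diagonal and does not change the earlier coefficients. The product of these gauges converges formally, and yields a cluster-diagonal form $\omega_1$.

Apply the same elimination to $\omega^g$ on $V$. Its first $k$ coefficients are already diagonal, so the gauge is $I+O(x^{-k})$. The result is a cluster-diagonal form $\omega_2=dQ+O(1)$.

On $V$ we have $\omega_1^f=\omega_2$ for some formal gauge $f$, that is, $df=\omega_1f-f\omega_2$. The leading coefficient of a block $f_{\alpha\gamma}$ with $\alpha\ne\gamma$ is annihilated by $\varphi_\alpha-\varphi_\gamma$. So $f$ is cluster diagonal. Each cluster of $\omega_1$ thus satisfies the hypothesis of the lemma with fewer blocks. $\square$

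### 4.2 Proof of Theorem 4.1

**Part I, necessity.** Condition (b) is contained in Definition 4.1. Near $t^0$, put $\omega=dY\cdot Y^{-1}$, where $Y$ is any canonical solution. This form is independent of the choice of $Y$, single valued, and integrable.

At a pole write $Y=GFx^Dx^Le^Q$. Since $D$ and $L$ are constant, the $dt$ part of $\omega^G$ is
$$d_tQ+\big(d_tF+[F,d_tQ]\big)F^{-1}.\tag{4.2}$$
By (2.3), the second term is bounded in every sector. It is single valued, so it is holomorphic at $x=\infty$. Thus $\omega$ is rational in $z$ and adapted.

Taking asymptotic expansions shows that $\omega^G$ and the given $\widehat F$ satisfy (4.1). This determines the Laurent expansions of $\omega$. So the forms obtained near different points $t^0$ agree, and (a) holds.

**Part I, sufficiency.** Work at one pole, and write $\omega$ for $\omega^G$. Lemma 4.1 gives a formal solution with constant exponents which satisfies (4.1). We show that, for any such formal solution and any $t^0$, the canonical solutions satisfy $dY=\omega Y$.

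By Theorem 3.1, there is a solution $Y=F\Phi e^Q$ of (2.1) which is sectorial at $\theta$. The form $K=\omega^Y$ is integrable and has no $dx$ part, so it is independent of $x$. Uniform asymptotic expansions can be differentiated in $t$, by Cauchy's estimates. Hence (4.1) shows that
$$\Phi e^QKe^{-Q}\Phi^{-1}=\omega^F-dQ-B\frac{dx}x$$
is flat. By Lemma 3.2, $K$ takes values in the Lie algebra of $\mathcal U_\theta$.

So the solution of $dC=KC$, $C(t^0)=I$, takes values in $\mathcal U_\theta$. Then $YC$ is sectorial at $\theta$, and $\omega^{YC}=0$.

Therefore, for every $\theta$, the solutions of the Pfaffian system $dY=\omega Y$ which are sectorial at $\theta$ form one non-empty orbit of $\mathcal U_\theta(\mathbb C)$. Lemma 3.3 with $\mathcal K=\mathbb C$ gives a sequence of such solutions with constant factors in $\mathrm{Sto}_{\theta_\nu}$. By the uniqueness in Theorem 3.1, this is the canonical sequence.

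Thus the canonical solutions at all poles, and all their continuations, solve one Pfaffian system. Any two of them differ by a constant factor.

If $Q$ is transversal, Lemma 4.2 applied to $\omega^G$ shows that (a) implies (b).

**Part II.** Assume (i). The extended form is integrable by the identity theorem. At each pole, Lemma 4.2 applies to its Laurent expansion, with $g$ the frame on $V$. Let $\widehat F$ be the resulting series, and let $G$ be its truncation after the term $x^{-r}$.

Since $G^{-1}\widehat F=I+O(x^{-r-1})$, we have $\omega^G=dQ+O(1)$. So $G$ is a regular frame on $\mathbb D$, and (a) and (b) hold.

The formal solutions given on $V$ satisfy (4.1), so they extend to $\mathbb D$ by Lemma 4.1. The proof of sufficiency applies to them and gives (ii).

Conversely, assume (ii). Part I gives a form on $\mathbb D$. It agrees with $\omega$ on $V$, because both are determined by (4.1). $\square$

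*Proof of Corollary 4.1.* Necessity is clear. For sufficiency, put $\widehat F=I+\sum F_jz^{-j}$. By (4.1), the polynomial part in $z$ of $\sum\Omega_jdt_j$ is that of $\widehat F\,d_tQ\,\widehat F^{-1}$. It involves only $F_1,\dots,F_r$.

Since $\omega$ is adapted, the principal part at $z_i$ is that of $G\,d_tQ\,G^{-1}-\mathfrak A\,dz_i$, with $G$ and $Q$ taken at that pole and $d_t$ taken at fixed $x$. It is holomorphic on $\mathbb D$. Hence (i) holds. $\square$

## 5. Unfolding of a system given at a coalescence point

Prescribe the poles $z_i(t)$ and the exponents $Q(x,t)$ near $t^0$, with $h=1$. Transversality is not required. Let $\mathfrak A^0(z)$ be a rational system with poles at $\infty$ and the $z_i(t^0)$. At each pole, let it have a formal solution
$$\widehat F^0(x)\,x^Dx^Le^{Q(x,t^0)},\qquad \widehat F^0\in GL_n(\mathbb C[[1/x]]),$$
where $D,L$ are constant exponents for the block partition of $Q(x,t)$.

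An **unfolding** is a strongly isomonodromic system near $t^0$, with regular frames and with these poles and exponents, whose formal solutions reduce to the given ones at $t^0$.

**Theorem 5.1.** *An unfolding exists if and only if, at each pole, all Stokes factors of $\mathfrak A^0$ have zero block $[a,b]$ for every pair which is degenerate at $t^0$. It is unique up to a gauge $Y\mapsto g(t)Y$ with $g(t^0)=I$.*

In rank 1 the condition is empty, since a degenerate pair lies inside one diagonal block of the frozen system. This agrees with [S2, C]. The uniqueness is in accordance with [T].

The construction follows the two-step scheme of [M, C]. It uses two standard results with holomorphic parameters, for which see [M] and [S1, §§I.5, II.6].

**(MS) Malgrange–Sibuya theorem.** Cover the circle of directions at $x=\infty$ by consecutive sectors. On the overlaps, let $V_\nu(x,t)$ be holomorphic and uniformly asymptotic to $I$. After reducing the domains, $V_\nu=F_{\nu-1}^{-1}F_\nu$, where the $F_\nu$ are holomorphic on the sectors and have a common invertible uniform asymptotic expansion.

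**(B) Rigidity of the trivial bundle.** Take disjoint closed discs in $\mathbb P^1$, and matrices $J_i(z,t)$ holomorphic near their boundaries, with $J_i(z,t^0)=I$. For $t$ near $t^0$ there are holomorphic invertible matrices $P_i$ on the discs and $P$ outside them, equal to $I$ at $t^0$, with $P=P_iJ_i$.

*Proof of Theorem 5.1.* Necessity is Part III of Theorem 3.1 with $t^1=t^0$.

Assume the condition. At each pole, the non-trivial Stokes factors of $\mathfrak A^0$ are then matrices $\mathbb S_\nu\in\mathrm{Sto}_{\theta_\nu}$, in the notation of Section 3 for the family $Q(x,t)$. Let $Y^0_\nu$ be the corresponding canonical solutions of $\mathfrak A^0$, and put $\Phi=x^Dx^L$.

By Lemma 3.2, the matrix
$$V_\nu=\Phi e^{Q(x,t)}\,\mathbb S_\nu\,e^{-Q(x,t)}\Phi^{-1}$$
is uniformly asymptotic to $I$ near $(\theta_\nu,t^0)$. By (3.2), the $V_\nu$ are well defined on the circle of directions. Take $F_\nu$ from (MS), and put $Z_\nu=F_\nu\Phi e^Q$. Then $Z_\nu=Z_{\nu-1}\mathbb S_\nu$.

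The matrix $Y^0_\nu(x)Z_\nu(x,t^0)^{-1}$ is independent of $\nu$, single valued, and has an invertible asymptotic expansion. So it is holomorphic and invertible at $x=\infty$. Multiplying the $F_\nu$ by it on the left, we may assume $Z_\nu(x,t^0)=Y^0_\nu(x)$.

On a small fixed circle around the $i$-th pole, put
$$J_i(z,t)=Z_\nu(x(z,t),t)\,Y_\nu^0(z)^{-1}.$$
This is independent of $\nu$, single valued, and equal to $I$ at $t^0$. Apply (B). The matrix $PY^0_\nu$ continues into the $i$-th disc as $P_iZ_\nu$.

Its logarithmic derivative in $z$ is therefore single valued and of polynomial growth at the poles. So it is a rational matrix $\mathfrak A(z,t)$. The expansions of the $P_iZ_\nu$ are formal solutions with the required exponents, and their truncations give regular frames. The $P_iZ_\nu$ are the canonical solutions, by the uniqueness in Theorem 3.1. Their monodromy data are those of $\mathfrak A^0$, so we have an unfolding.

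Any two unfoldings have the same constant data, namely those of $\mathfrak A^0$. The quotient $Y^{(1)}(Y^{(2)})^{-1}$ of corresponding canonical solutions is then single valued and bounded at every pole. By Liouville's theorem it depends only on $t$, and it equals $I$ at $t^0$. $\square$

## 6. The case of Poincaré rank 1

Consider (1.1) on any polydisc $\mathbb D\subset\mathbb C^s$, which may meet the diagonals $\lambda_a=\lambda_b$. Put $\partial_j=\partial/\partial\lambda_j$ and $E_j=\partial_j\Lambda$. Define
$$W_{[a,a]}=0,\qquad W_{[a,b]}=\frac{A_{[a,b]}}{\lambda_a-\lambda_b},\qquad \omega_j=[E_j,W].$$

**Theorem 6.1.** *Let $A$ be holomorphic on $\mathbb D$. The system (1.1) is strongly isomonodromic on $\mathbb D$ if and only if $W$ is holomorphic and*
$$\partial_jA=[\omega_j+\mathcal D_j,A],\qquad j=1,\dots,s,\tag{6.1}$$
*for some holomorphic block-diagonal matrices $\mathcal D_j$.*

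*In this case one can take $\mathcal D_j=\partial_j\mathcal T\cdot\mathcal T^{-1}$, where $\mathcal T$ is holomorphic and reduces the blocks $A_{[a,a]}$ to constant Jordan forms. The canonical solutions then satisfy*
$$dY=\Big[\Big(\Lambda+\frac Az\Big)dz+\sum_j\big(zE_j+\omega_j+\mathcal D_j\big)d\lambda_j\Big]Y.\tag{6.2}$$

**Remark 6.1.** Suppose, as in [G1], that the $\lambda_a$ are distinct on $\mathbb D$ and that no Stokes ray crosses a fixed admissible direction $\tau$. Then $W$ is automatically holomorphic, and $\tau+(\nu-\frac12)\pi$ is never singular. By Part II of Theorem 3.1, the canonical solution in this direction is sectorial on $[\tau+(\nu-1)\pi,\tau+\nu\pi]$. So it is the solution $Y_\nu$ of [G1].

The Stokes matrices of [G1] are products of consecutive Stokes factors, and determine these factors by (F). Thus Definition 4.1 agrees with the definition in [G1], and Theorem 6.1 contains [G1, Theorem 6.2] without its non-resonance hypothesis.

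**Remark 6.2.** Part II of [G1, Theorem 6.1] also asserts that the blocks $A_{[a,a]}$ are constant. This holds after the gauge by $\mathcal T$, but not in general. For $s=1$ and $A=g(\lambda)A_0g(\lambda)^{-1}$, the solution $g(\lambda)z^{A_0}e^{\lambda z}$ has constant data. We do not use that assertion.

*Proof of Theorem 6.1.* The frames are $G=I$, and $Q=z\Lambda$ is transversal. The adapted forms are those with $\Omega_j=zE_j+\widetilde\omega_j(\lambda)$, where $\widetilde\omega_j$ is holomorphic. By Theorem 4.1, the system is strongly isomonodromic exactly when one of them is integrable.

Put $\nabla_z=\partial_z-\Lambda-A/z$ and $\nabla_j=\partial_j-\Omega_j$. The equation $[\nabla_z,\nabla_j]=0$ is equivalent to
$$[\Lambda,\widetilde\omega_j]=[E_j,A],\qquad\partial_jA=[\widetilde\omega_j,A].$$
The first relations say that $W$ is holomorphic and $\widetilde\omega_j=\omega_j+\mathcal D_j$, with $\mathcal D_j$ block diagonal. This proves necessity.

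Let $\mathcal T$ be the constant term of $\widehat F$ at infinity, normalized as in (L). The block-diagonal part of (4.2) at $z=\infty$ gives $\mathcal D_j=\partial_j\mathcal T\cdot\mathcal T^{-1}$. The block-diagonal constant term of (2.2) gives $\mathcal T^{-1}\big(\bigoplus_a A_{[a,a]}\big)\mathcal T=B(\infty)$, which is a constant Jordan matrix.

Conversely, assume (6.1), and suppose first that
$$\partial_i\mathcal D_j-\partial_j\mathcal D_i=[\mathcal D_i,\mathcal D_j].\tag{6.3}$$
Since $[E_i,\omega_j]=[E_j,\omega_i]$, the matrix $C_{ij}=[\nabla_i,\nabla_j]$ does not depend on $z$. By the Jacobi identity it commutes with $\nabla_z$. Hence it commutes with $\Lambda$, and so it is block diagonal.

The block-diagonal part of $\omega_i\omega_j$ is symmetric in $i,j$. So the block-diagonal part of $C_{ij}$ involves only the $\mathcal D_j$, and it vanishes by (6.3). Thus the form in (6.2) is integrable.

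It remains to show that (6.3) can be arranged. Fix $\lambda^*\notin\Delta$. Integrate $dg=(\sum\mathcal D_jd\lambda_j)g$ along the segments issuing from $\lambda^*$, with $g(\lambda^*)=I$. This defines a holomorphic block-diagonal $g$ on $\mathbb D$. Along each segment, $\check A=g^{-1}Ag$ satisfies the equations (6.1) with $\mathcal D_j=0$.

Those equations are completely integrable away from $\Delta$ [JMMS, Bo1]. So they have a solution near $\lambda^*$ with initial value $A(\lambda^*)$. By uniqueness along the segments, this solution is $\check A$. By the identity theorem, $\check A$ satisfies them on all of $\mathbb D$. Therefore $A$ satisfies (6.1) with $\mathcal D_j$ replaced by $\partial_jg\cdot g^{-1}$, and these matrices satisfy (6.3). $\square$

## 7. Examples in dimensions 2 and 3

**Condition (b) is needed without transversality.** Let $l$ be an odd positive integer and $Q=\operatorname{diag}(t^2z,0)$. The form
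$$\omega=\begin{pmatrix}d(t^2z)-\dfrac l2\dfrac{dz}z&\ t^l\dfrac{dz}z+2t^{l-1}dt\\[2mm]0&0\end{pmatrix}$$
is holomorphic in $t$, adapted and integrable. A formal splitting would give, as the ratio of the entries in the second column of $\widehat F$, a series $y=\sum y_j(t)z^{-j}$ with
$$zy'=\big(t^2z-\tfrac l2\big)y+t^l.$$
Then $y_0=0$, $t^2y_1=-t^l$, and $t^2y_{j+1}=(\frac l2-j)y_j$ for $j\ge1$. So $y_j$ is a non-zero multiple of $t^{l-2j}$, and has a pole for $j>l/2$. Since $l$ is arbitrary, no fixed order of vanishing of the off-diagonal entries can replace (b).

**An obstruction in rank 2.** Let $Q=\operatorname{diag}(tz^2+z,0)$ and $t^0=0$. The only pairs are degenerate, so the formal series of any unfolding must converge. The system
$$\frac{dY}{dz}=\begin{pmatrix}1&1/z\\0&0\end{pmatrix}Y$$
has the divergent formal solution $\big(\sum_{j\ge1}(-1)^j(j-1)!\,z^{-j},\ 1\big)^{\mathrm T}$. It therefore has no unfolding with this $Q$.

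**A coalescence with non-trivial Stokes data.** Let $n=3$ and $q_a=u_az^2+v_az$, with parameters $(u,v)$. Take a point where $u_1=u_2\ne u_3$ and $v_1\ne v_2$. The frozen system has eight Stokes multipliers of level 2 and two of level 1. By Theorem 5.1, it has an unfolding exactly when the two multipliers of level 1 vanish. No condition is imposed on the other eight.

## 8. Appendix. Proofs of Lemmas 3.1 and 3.3

### Proof of Lemma 3.1

Put $w=(xe^{-i\theta})^k$. Choose $\sigma\in(0,\kappa)$ such that
$$H=\sigma+k^{-1}e^{ik\theta}\mathcal M_0(t^0)$$
has no eigenvalue on the imaginary axis. With $y=e^{-\sigma w}v$, the equation becomes
$$\frac{dv}{dw}=Hv+\mathcal E(w,t)v+f_0(w,t).$$
Here $f_0$ is bounded, and $\mathcal E$ is as small as we wish for $|w|$ large and $t$ close to $t^0$.

Let $P_\pm$ be the spectral projectors of $H$ for the half-planes $\pm\Re>0$. There are $\delta,\gamma,C>0$ such that
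$$\|e^{\zeta H}P_-\|+\|e^{-\zeta H}P_+\|\le Ce^{-\gamma|\zeta|},\qquad|\arg\zeta|\le\delta .$$
Take $\delta$ small and $w_0>0$ large, and put $\Sigma=w_0+\{|\arg\zeta|<\delta\}$. For $f$ bounded and holomorphic on $\Sigma\times U$, define
$$(\mathcal If)(w)=\int_{w_0}^we^{(w-u)H}P_-f(u)\,du-\int_0^{\infty}e^{-uH}P_+f(w+u)\,du,$$
where the first integral is along a segment.

Then $\frac{d}{dw}\mathcal If=H\mathcal If+f$, and $\|\mathcal I\|\le2C/\gamma$ independently of $w_0$ and $U$. For large $w_0$ and small $U$, the map $v\mapsto\mathcal I(\mathcal Ev+f_0)$ is a contraction on bounded holomorphic functions.

Its fixed point gives a solution $y=O(e^{-\sigma\Re w})$. This is flat on $\Sigma$, which contains all large $w$ with $|\arg w|<\delta/2$. $\square$

### Proof of Lemma 3.3

The $\mathcal U_\theta(\mathcal K)$ are the stalks of a subsheaf $\mathcal U$ of a constant sheaf on $\mathbb R$. The $\mathcal Y_\theta$ are the stalks of a $\mathcal U$-torsor, which we also denote by $\mathcal Y$.

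Let $\pi_k$ erase the off-diagonal blocks of level greater than $k$. By (3.1), it is a homomorphism $\mathcal U\to\mathcal U$. Put $\mathcal Y^k=\mathcal Y/\ker\pi_k$. This is a torsor under $\pi_k\mathcal U$. The sheaf $\mathcal Y^0$ has one section, and $\mathcal Y^r=\mathcal Y$.

The lifts to $\mathcal Y^k$ of a section of $\mathcal Y^{k-1}$ form a torsor under the subsheaf $\mathcal U^k$ of matrices whose non-zero off-diagonal blocks all have level $k$. Put
$$I_k(\theta)=\Big[\theta-\frac\pi{2k},\theta+\frac\pi{2k}\Big].$$

**Step 1.** *If $\theta$ is not singular, every $\mathcal U^k$-torsor on $I_k(\theta)$ has exactly one section.*

Write $I_k(\theta)=[\phi_-,\phi_+]$. For each non-degenerate pair of level $k$, the function $\Re(c_{ab}(t^0)e^{ik\phi})$ has exactly one zero in this interval. The zero is interior, and the sign changes there. So $I$ is the only section of $\mathcal U^k$ on the interval, which gives uniqueness.

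A pair of level $k$ with $a\prec_\phi b$ keeps this relation on exactly one of $[\phi_-,\phi]$ and $[\phi,\phi_+]$. By (F), every $u\in\mathcal U^k_\phi$ is a product $u_-u_+$, where $u_-$ is a section on the first interval and $u_+$ on the second.

Let $y$ and $\tilde y$ be sections of the torsor on $[\phi_-,\phi]$ and $[\phi,\tilde\phi]$, with $\tilde y=yu$ at $\phi$. Then $yu_-$ and $\tilde yu_+^{-1}$ glue to a section on $[\phi_-,\tilde\phi]$. A finite subdivision of the interval now gives existence.

**Step 2. Existence.** Let $\theta$ be non-singular. By Step 1 there is a unique chain of sections
$$y^k_\theta\in\mathcal Y^k(I_k(\theta)),\qquad k=1,\dots,r,$$
each lifting the restriction of the previous one. The chain extends to slightly larger intervals, so by uniqueness it is locally constant in $\theta$. Hence $y^r_\theta$ is a single element $Y_\nu\in\mathcal Y$ for all $\theta\in(\theta_\nu,\theta_{\nu+1})$. It is a section on every such $I_r(\theta)$, and in particular on $[\theta_\nu,\theta_{\nu+1}]$.

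Write $Y_\nu=Y_{\nu-1}\mathbb S_\nu$, with $\mathbb S_\nu\in\mathcal U_{\theta_\nu}$. For small $\varepsilon>0$, the sections $y^k_{\theta_\nu\pm\varepsilon}$ differ by a section of $\pi_k\mathcal U$ on $I_k(\theta_\nu-\varepsilon)\cap I_k(\theta_\nu+\varepsilon)$. This section is the constant matrix $\pi_k\mathbb S_\nu$.

So if $\mathbb S_\nu$ has a non-zero block $[a,b]$ of level $k$, then $a\prec_\phi b$ whenever $|\phi-\theta_\nu|<\pi/2k$. This means that $\theta_\nu$ is singular for $(a,b)$. Thus $\mathbb S_\nu\in\mathrm{Sto}_{\theta_\nu}$.

**Step 3. Uniqueness.** Let $Y_\nu$ be any sequence as in the lemma, with factors $\mathbb S_\nu$, and let $\theta\in(\theta_\nu,\theta_{\nu+1})$. For $\phi\in I_k(\theta)\cap[\theta_l,\theta_{l+1}]$ with $\phi\ge\theta$, put
$$y^k(\phi)=[Y_l]\,(\pi_k\mathbb S_l)^{-1}\cdots(\pi_k\mathbb S_{\nu+1})^{-1}\in\mathcal Y^k_\phi ,$$
where $[Y_l]$ is the class of $Y_l$. This is well defined, because $0\le\phi-\theta_i<\pi/2k$ for $\nu<i\le l$, and so $\pi_k\mathbb S_i\in\mathcal U_\phi$. At $\phi=\theta_l$, the formulas for $l$ and $l-1$ agree.

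Define $y^k(\phi)$ symmetrically for $\phi\le\theta$. The $y^k$ form a chain as in Step 2, with $y^r=Y_\nu$ near $\theta$. That chain is unique, so $Y_\nu$ is unique. $\square$
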